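\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sG}{\mathsf G}
\newcommand{\sN}{\mathsf N}
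\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Injectivity for lc pairs with arbitrary potentials]{An injectivity theorem for log-canonical pairs\\ with arbitrary plurisubharmonic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32Q15, 14F18 (secondary)}

\begin{abstract}
The injectivity theorems of Chan--Choi and Chan--Choi--Matsumura for log-smooth lc pairs require potentials with neat analytic singularities and normal crossings. All conditions on the singularities of the potentials are removed here. An example shows that injectivity then fails for multiplier ideal sheaves. They are replaced by adjoint ideal sheaves, which are shown to be coherent and to have residue exact sequences for every quasi-plurisubharmonic potential. The theorem holds for higher direct images under proper K\"ahler morphisms and on any union of lc centres. It is further extended to singular lc pairs, which proves Fujino's conjecture for every lc pair on a compact K\"ahler space.
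\end{abstract}

\maketitle

\section{Introduction}

Koll\'ar's injectivity theorem \cite{Kol} has been extended in two directions. Hodge theory allows a boundary with log-canonical (lc) singularities when the twisting line bundle is semi-ample (see \cite{EV,Amb,Fuj17}). Harmonic theory, brought to the subject by Enoki \cite{Eno}, allows K\"ahler manifolds and metrics with arbitrary singularities when there is no reduced boundary (see \cite{Mat18,FM,Mat22,CDM,ZZ}). This article treats the lc boundary and the arbitrary singularities together. The main results are in Sections \ref{sec:main} and \ref{sec:sing}.

\subsection{Fujino's conjecture and the known results}

Let $X$ be a K\"ahler manifold of dimension $n$ and $D$ a reduced divisor with simple normal crossings (snc). A \emph{stratum} of $(X,D)$ is a component of $X$ or an lc centre, that is, a connected component of an intersection of components of $D$.

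Suppose that $X$ is compact and $F$ is a semi-positive line bundle. Fujino \cite[Conj.~2.21]{Fuj17} conjectured that a section $s$ of $F^{m}$ which vanishes identically on no stratum induces injections
\[
H^q(X,K_X\otimes D\otimes F)\xrightarrow{\ \otimes s\ }H^q(X,K_X\otimes D\otimes F^{m+1}).
\]
Matsumura \cite{Mat19} proved this for smooth $D$. Chan and Choi introduced singular metrics into the problem. Their main result is the following, in which $\cI(\cdot)$ is the multiplier ideal sheaf and $\phi_D$ is the potential given by a canonical section of $D$.

\begin{thm}[{\cite[Thm.~1.2.1]{CC}}]\label{thm:CC}
Let $(X,\omega)$ be compact K\"ahler. Let $\vp_F,\vp_M$ be potentials on line bundles $F,M$ with $\ddb\vp_F\ge0$ and $-C\omega\le\ddb\vp_M\le C\,\ddb\vp_F$. Let $s\ne0$ be a section of $M$ with $|s|^2e^{-\vp_M}$ bounded. Assume that
\begin{itemize}
\item[$(*)$] $\vp_F$ and $\vp_M$ have neat analytic singularities, and their polar sets are divisors which contain no lc centre and form an snc divisor with $D$.
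\end{itemize}
Then the natural maps from $H^q(X,K_X\otimes D\otimes F\otimes\cI(\vp_F+\phi_D))$ to
\[
H^q(X,K_X\otimes D\otimes F\otimes\cI(\vp_F))\quad\text{and}\quad H^q(X,K_X\otimes D\otimes F\otimes M\otimes\cI(\vp_F+\vp_M))
\]
have the same kernel.
\end{thm}

The conjecture was then solved by Cao and P\u aun \cite{CP} and by Chan, Choi and Matsumura \cite{CCM1}. The latter authors went on to treat higher direct images and snc spaces in \cite{CCM2}, where singular potentials are again subject to restrictions of the type $(*)$. For $D=0$, on the other hand, Zhou and Zhu \cite{ZZ} proved injectivity on holomorphically convex K\"ahler manifolds with no condition on the singularities. Whether $(*)$ can be relaxed when $D\neq0$ is asked in \cite[\S1.4]{CC}.

\subsection{Adjoint ideal sheaves for arbitrary potentials}

Without $(*)$, the map $\otimes s$ between the two groups displayed in Theorem \ref{thm:CC} need not be injective, even if neither $s^{-1}(0)$ nor the polar sets contain a stratum.

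\begin{example}\label{ex}
Let $0\to\cO\to E\to\cO\to0$ be the non-split extension on an elliptic curve. Let $B=\mathbb P(E)$ and let $\Gamma$ be the section with $\cO_B(\Gamma)=\cO_B(1)$, as in \cite{DPS94}. Then $P:=\cO_B(2\Gamma)=K_B^{-1}$ is nef. The map $\mathbb C=H^1(B,\cO_B)\to H^1(B,\cO_B(\Gamma))$ is $H^1(\cO)\to H^1(E)$, which is zero. Hence the canonical section $s_P$ of $2\Gamma$ kills the non-zero group $H^1(B,K_B\otimes P)$ (cf.~\cite{Fuj13}).

Take $A$ ample on $B$ and set $X=\mathbb P(P\oplus A)$, $F=M=\cO_X(1)$ and $D=\mathbb P(P)\cong B$. The section $s=(s_P,0)$ of $F$ restricts to $s_P$ on $D$. Let $\vp_F=\vp_M$ be a plurisubharmonic (psh) potential with minimal singularities. Then $|s|^2e^{-\vp_M}$ is bounded, so $\vp_F|_D\not\equiv-\infty$.

As $F$ is nef and big, $\vp_F$ has zero Lelong numbers (see \cite[Ch.~6]{Dem12}), and so $\cI(k\vp_F)=\cO_X$. The Kawamata--Viehweg vanishing theorem gives
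\[
H^1(X,K_X\otimes D\otimes F^k\otimes\cI(k\vp_F))\cong H^1(B,K_B\otimes P^k)\qquad(k=1,2).
\]
Thus $\otimes s$ is the zero map on a non-zero group.
\end{example}

The right ideal must therefore detect the restrictions of the potential to the lc centres, even when all Lelong numbers vanish. For $0<\eps\le1$, let
\[
d\nu_\eps(z):=\frac{\eps}{\pi}|z|^{2\eps-2}\,d\lambda(z),
\]
where $\lambda$ is the Lebesgue measure. This is a probability measure on the unit disc, and it tends to the Dirac mass at $0$ as $\eps\to0$.

\begin{definition}\label{def:J}
Let $\vp$ be a quasi-psh potential. Take coordinates centred at $x$ in which $D=\{z_1\cdots z_k=0\}$. For $\eps\in(0,1]^k$, put $m_\eps:=\nu_{\eps_1}\otimes\dots\otimes\nu_{\eps_k}\otimes\lambda$. The stalk at $x$ of the \emph{adjoint ideal sheaf} $\cJ(\vp)=\cJ_D(\vp)$ consists of the germs $h\in\cO_{X,x}$ such that
\[
\sup_{\eps\in(0,1]^k}\int_V|h|^2e^{-a\vp}\,dm_\eps<\infty
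\]
for some $a>1$ and some neighbourhood $V$ of $x$.

For a union $Y$ of strata (for instance $Y=X$), let $\cJ^Y(\vp)$ be the image of $\cJ(\vp)$ in $\cO_Y$. Let $\cJ^Y_\sigma(\vp)\subset\cJ^Y(\vp)$ consist of the germs vanishing on all strata in $Y$ of codimension $>\sigma$ in $X$.
\end{definition}

The condition is independent of the coordinates. It passes to nearby points, as one sees by setting some $\eps_i=1$. Let $\Sigma_\sigma$ be the set of strata in $Y$ of codimension $\sigma$, and set $\cI(-\infty)=\cJ(-\infty)=0$.

\begin{thm}\label{thm:J}
For every quasi-psh potential $\vp$, the sheaves $\cJ_\sigma^Y(\vp)$ are coherent, and the Poincar\'e residues give exact sequences
\[
0\to K_X\otimes D\otimes\cJ^Y_{\sigma-1}(\vp)\to K_X\otimes D\otimes\cJ^Y_\sigma(\vp)\xrightarrow{\Res}\bigoplus_{Z\in\Sigma_\sigma}K_Z\otimes\cI(\vp|_Z)\to0
\]
for all $\sigma\ge0$. If $\vp$ is as in $(*)$, then $\cJ(\vp)=\cI(\vp)$, and $\cJ_\sigma^X(\vp)$ is the adjoint ideal sheaf of index $\sigma$ used in \cite{CC}.
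\end{thm}

Such sequences are due to Chan \cite{Chan} for neat analytic singularities. The exponent $a>1$ is taken from Guenancia's adjoint ideal \cite{Gue}, which is not coherent in general \cite{GL}. The boundedness condition is modelled on the Ohsawa measure (cf.~the restricted multiplier ideals in \cite{ZZ}). See \cite{Li} for an adjoint ideal along a single subspace.

\subsection{The main result and strategy of proof}\label{sec:main}

Let $F,M$ be line bundles on $X$ and let $s\in H^0(X,M)$. The only assumption on the potentials is the following.
\begin{itemize}
\item[(H)] $\vp$ is a psh potential on $F$ and $\vp'$ is a quasi-psh potential on $F\otimes M$, such that $\ddb\vp'\le C\,\ddb\vp$ for some $C>1$ and $|s|^2e^{\vp-\vp'}$ is locally bounded.
\end{itemize}
In Theorem \ref{thm:CC} one has $\vp=\vp_F$ and $\vp'=\vp_F+\vp_M$. Fix a union $Y$ of strata and set
\[
\cF_\sigma:=K_X\otimes D\otimes F\otimes\cJ_\sigma^Y(\vp),\qquad\cF:=\cF_n,\qquad\cF':=K_X\otimes D\otimes F\otimes M\otimes\cJ^Y(\vp').
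\]
Multiplication by $s$ maps $\cF$ into $\cF'$ (Lemma \ref{lem:s}).

\begin{thm}\label{thm:main}
Let $\pi\colon X\to S$ be a proper holomorphic map from a K\"ahler manifold to a complex space. Assume \textup{(H)}, and assume that $s$ vanishes identically on no stratum in $Y$ of codimension $\le\sigma$. Then, for every $q\ge0$, the maps
\[
\mu_\sigma\colon R^q\pi_*\cF_\sigma\xrightarrow{\otimes s}R^q\pi_*\cF',\qquad\iota_\sigma\colon R^q\pi_*\cF_\sigma\to R^q\pi_*\cF,\qquad R^q\pi_*\cF_\sigma\to R^q\pi_*\cF_{\sigma+1}
\]
have the same kernel. In particular, if $s$ vanishes identically on no stratum in $Y$, then $\otimes s\colon R^q\pi_*\cF\to R^q\pi_*\cF'$ is injective.
\end{thm}

The polar sets may contain lc centres. The statement is local on $S$, so locally K\"ahler morphisms are covered. By the Remmert reduction, it also holds for $H^q(X,\cdot)$ when $X$ is holomorphically convex.

Under $(*)$, the case $\sigma=0$, $Y=X$ gives Theorem \ref{thm:CC}, and the case $\sigma=n$ gives the injectivity theorems of \cite{CCM1,CCM2}. The case $D=0$ is the injectivity theorem of \cite{ZZ}. For $M=\cO_X$ and $s=1$, one obtains an lc version of the extension theorems of \cite{CDM,ZZ}: the map $R^q\pi_*\cF'\to R^q\pi_*(\cF'/\cF)$ is surjective.

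The proof is an induction on $\sigma$. It uses the adjoint of the connecting morphism between consecutive strata, an idea due to Chan, Choi and Matsumura \cite{CCM1,CCM2}. Their residue computations need harmonic forms whose singularities are known explicitly. Here classes are represented by parallel holomorphic forms, as in \cite{Tak,DPS01,Wu}, and the adjoint becomes the restriction of these forms.

The new analytic point is that a parallel form restricts to a square-integrable parallel form on every smooth hypersurface, however singular the potential is there. This comes from a mass bound for a closed positive current. Together with Definition \ref{def:J}, the bound also yields a residue formula.

\subsection{Singular lc pairs}\label{sec:sing}

The higher direct images on a log resolution of an lc pair need not vanish. So Theorem \ref{thm:main} does not descend formally to singular pairs, and the following refinement is needed.

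\begin{thm}\label{thm:W}
Suppose that $\pi=\varpi\circ r$, where $r\colon X\to W$ and $\varpi\colon W\to S$ are proper and $W$ is a K\"ahler space. Then Theorem \ref{thm:main} holds with the functor $R^q\varpi_*(r_*\,\cdot\,)$ in place of $R^q\pi_*$.
\end{thm}

Let $(W,\Delta)$ be an lc pair, with $W$ a connected normal K\"ahler space and $\Delta$ an effective $\mathbb Q$-divisor. Let $\varpi\colon W\to S$ be proper. After shrinking $S$, fix a projective log resolution $r\colon X\to W$, so that $X$ is K\"ahler. Write
\[
r^*(K_W+\Delta)=K_X+D+B-E,
\]
where $D$ is reduced, $B\ge0$, $\lfloor B\rfloor=0$, $E$ is integral, effective and exceptional, and $D$ shares no component with $B+E$. For a quasi-psh potential $\vp$ on $W$, put
\[
\cJ_\Delta(\vp):=r_*\big(\cO_X(E)\otimes\cJ_D(\phi_B+r^*\vp)\big)\subset r_*\cO_X(E)=\cO_W.
\]
If $\vp$ is locally bounded, then $\cJ_\Delta(\vp)=\cO_W$.

\begin{cor}\label{cor:lc}
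Let $H$ and $M$ be line bundles on $W$. Let $\vp_F$ be a psh potential on the $\mathbb Q$-line bundle $H-(K_W+\Delta)$, and let $\vp_M$ be a quasi-psh potential on $M$ with $\ddb\vp_M\le C\,\ddb\vp_F$ (after pull-back to $X$). Let $s\neq0$ be a section of $M$ which vanishes identically on no lc centre of $(W,\Delta)$, with $|s|^2e^{-\vp_M}$ locally bounded. Then
\[
R^q\varpi_*\big(H\otimes\cJ_\Delta(\vp_F)\big)\xrightarrow{\ \otimes s\ }R^q\varpi_*\big(H\otimes M\otimes\cJ_\Delta(\vp_F+\vp_M)\big)
\]
is injective for every $q$. In particular, if $W$ is compact and the potentials are smooth, then $H^q(W,H)\to H^q(W,H\otimes M)$ is injective.
\end{cor}

\begin{proof}
The line bundle $F:=r^*H+E-K_X-D$ carries the psh potential $\vp:=\phi_B+r^*\vp_F$, and (H) holds with $\vp':=\vp+r^*\vp_M$. Every lc centre of $(X,D)$ maps onto an lc centre of $(W,\Delta)$. Apply Theorem \ref{thm:W} with $Y=X$ and $\sigma=n$, and use the projection formula.
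\end{proof}

The last assertion is Fujino's conjecture for arbitrary lc pairs. It seems to be new even for smooth potentials. For singular algebraic pairs, Ambro \cite[\S5]{Amb} has an injectivity theorem of a different form for $H^1$.

Two points are left open. Example \ref{ex} rules out injectivity with ordinary multiplier ideals, but it does not decide whether the weaker conclusion of Theorem \ref{thm:CC} holds for them without $(*)$. Also, it is not proved here that $\cJ_\Delta$ is independent of $r$; the corollary holds for every choice of $r$.

\subsection{Organisation of the article}

Section \ref{sec:prelim} contains the proof of Theorem \ref{thm:J} and the theory of parallel forms. Theorems \ref{thm:main} and \ref{thm:W} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A potential $\vp$ on a line bundle stands for the metric $e^{-\vp}$. Quasi-psh potentials lie in $W^{1,1}_{\loc}$, but their restrictions to submanifolds may be identically $-\infty$. With the convention $0\cdot\infty=0$, the function $|h|^2e^{-\vp}$ is lower semi-continuous for holomorphic $h$. The symbol $\lesssim$ denotes an inequality up to a constant.

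For a stratum $Z$, let $D_Z$ be the snc divisor cut on $Z$ by the components of $D$ not containing $Z$. An ordering of the components of $D$ fixes the signs of the residues $\Res_Z\colon K_X\otimes D\to K_Z\otimes D_Z$.

Let $\cA^{0,q}$ be the sheaf of smooth $(0,q)$-forms. It is flat over $\cO$ by \cite{Mal}, so $\cA^{0,\bullet}\otimes_\cO\cG$ is a fine resolution of any coherent sheaf $\cG$, and it is exact in $\cG$. Residues act on these resolutions by pulling back the $(0,q)$-factor, and they commute with $\db$.

\subsection{Results quoted from $L^2$ theory}

\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item\label{Q1} \emph{Strong openness} \cite{GZ1}. One has $\cI(\vp)=\bigcup_{a>1}\cI(a\vp)$.

\item\label{Q2} \emph{Extension} \cite{MV,GZ2}. Let $\Psi$ be psh on the unit polydisc and let $0<\eps\le1$. A holomorphic function $g$ on $\{z_1=0\}$ with $\int|g|^2e^{-\Psi}d\lambda<\infty$ has a holomorphic extension $\tilde g$ with
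\[
\int|\tilde g|^2e^{-\Psi}\,d\nu_\eps(z_1)\,d\lambda(z')\le C_0\int_{z_1=0}|g|^2e^{-\Psi}\,d\lambda,
\]
where $C_0$ is independent of $\eps$, $\Psi$ and $g$.

\item\label{Q3} \emph{H\"ormander's estimate} \cite{Dem82}. On a pseudoconvex domain, let $\Lambda$ be smooth and psh, and let $\Psi-\Lambda$ be psh. If $\beta$ is a smooth $\db$-closed $(0,1)$-form with $i\bar\beta\wedge\beta\le Q\,\ddb\Lambda$ and $\int Qe^{-\Psi}<\infty$, then $\beta=\db w$ with $\int|w|^2e^{-\Psi}\le\int Qe^{-\Psi}$.
\end{enumerate}

In the next two items, $(Z,\omega)$ is a K\"ahler manifold of dimension $m$ with a proper map $\pi$ to a ball of radius $2$. Put $\Omega:=\{|\pi|<1\}$, and let $L$ be a line bundle on $Z$.

\begin{enumerate}[label=(Q\arabic*),leftmargin=*,start=4]
\item\label{Q4} \emph{Equisingular approximation} (\cite[Thm.~2.3]{DPS01}; see \cite[\S2]{Mat22} for this setting). Near $\overline\Omega$, a psh potential $\vp$ on $L$ is a decreasing limit of quasi-psh potentials $\vp_j$, smooth outside proper analytic sets $A_j$, with $\cI(\vp_j)=\cI(\vp)$ and $\ddb\vp_j\ge-\eps_j\omega$, where $\eps_j\to0$. Each $\Omega\setminus A_j$ has a complete K\"ahler form with local potentials that are locally bounded in $\Omega$ (see also \cite[\S2.2]{CC}).

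\item\label{Q5} \emph{$L^2$ Dolbeault isomorphism} \cite[\S2]{Mat22}. Let $\vp$ be quasi-psh. Let $\omega'\ge\omega$ be a K\"ahler form outside a proper analytic set, with local potentials that are locally bounded in $\Omega$. The $(m,\bullet)$-forms $u$ with $u$ and $\db u$ locally $L^2$ in $\Omega$ for $(\vp,\omega')$ form a fine resolution of $K_Z\otimes L\otimes\cI(\vp)$. The map sending a $\db$-closed $L^2$ form to its class is continuous, and it is compatible with increasing $\vp$ or $\omega'$. Since $\Omega$ is holomorphically convex, its coherent cohomology is Hausdorff. So the $\db$-closed $L^2$ forms in a given class form a closed affine subspace, which is then weakly closed.
\end{enumerate}

\subsection{Residue exact sequences}\label{sec:J}

Theorem \ref{thm:J} is local. Adding a smooth function to $\vp$ does not change $\cJ(\vp)$, and rescaling changes the measures $m_\eps$ by uniformly bounded factors. So let $V$ be the unit polydisc and let $\vp\le0$ be psh on $V$. Put
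\[
t:=z_1\cdots z_k,\qquad D_i:=\{z_i=0\},\qquad\|h\|_{a,\eps}^2:=\int_V|h|^2e^{-a\vp}\,dm_\eps.
\]
The same notation is used on each $D_i$. Write $\underline\eta:=(\eta,\dots,\eta)$. For $1\le b<a$, $0<\eta\le\frac{a-b}{2b}$ and $0<x\le1$, one has
\begin{equation}\label{eq:elem}
e^{-b\vp}\le x^{2\eta}e^{-a\vp}+x^{-1}.
\end{equation}
Indeed, the first term is a bound when $e^{-(a-b)\vp}\ge x^{-2\eta}$, and the second is a bound otherwise.

\begin{lemma}\label{lem:basic}
If $h\in\cJ_D(\vp)$, then $h|_Z\in\cJ_{D_Z}(\vp|_Z)$ for every stratum $Z$. Moreover, $tg\in\cJ_D(\vp)$ if and only if $g\in\cI(\vp)$.
\end{lemma}

\begin{proof}
For the first claim, let $\eps_i\to0$ for those $i$ with $Z\subset D_i$, and use lower semi-continuity. If $tg\in\cJ(\vp)$, then \eqref{eq:elem} with $b=1$ and $x=|t|$ gives $g\in\cI(\vp)$. The converse follows from \ref{Q1} and $|t|^2m_\eps\le\lambda$.
\end{proof}

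\begin{lemma}\label{lem:unif}
Given $1<b<a$, there is $\eta_0=\eta_0(a,b,k)>0$ such that, for each $0<\eta\le\eta_0$ and all holomorphic $h$ on $V$,
\[
\sup_\eps\|h\|^2_{b,\eps}\lesssim\|h\|^2_{a,\underline\eta}+\sum_i\sup_{\eps'}\|h|_{D_i}\|^2_{a,\eps'}.
\]
\end{lemma}

\begin{proof}
Let $\eta\le\min(1,\frac{a-b}{2b})$. It suffices to prove that, uniformly in $\eps=(\eps_1,\eps')$,
\begin{equation}\label{eq:one}
\|h\|^2_{b,\eps}\lesssim\|h\|^2_{a,(\eta,\eps')}+\|h|_{D_1}\|^2_{a,\eps'}.
\end{equation}
The lemma then follows by applying this to each of the $k$ variables in turn, with intermediate exponents between $b$ and $a$.

If $\eps_1\ge\eta$, then $\nu_{\eps_1}\le\eta^{-1}\nu_\eta$ and \eqref{eq:one} is clear. Let $\eps_1<\eta$. Apply \ref{Q2} with $\Psi=a\vp+\sum_{j=2}^k(1-\eps_j)\log|z_j|^2$. This gives an extension $\tilde h$ of $h|_{D_1}$ with $\|\tilde h\|^2_{a,\eps}\le C_0\|h|_{D_1}\|^2_{a,\eps'}$. Write $h-\tilde h=z_1g$ and $m':=\lambda(z_1)\otimes m_{\eps'}$.

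Power series in $z_1$ show that $\int|g|^2|z_1|^{-1}dm'\le4\int|g|^2|z_1|^2dm'$. Using \eqref{eq:elem} with $x=|z_1|$, and $|z_1|^2\le|z_1|^{2\eta}e^{-a\vp}$, one obtains
\begin{align*}
\|z_1g\|^2_{b,\eps}&\le\frac{\eps_1}{\pi}\int|g|^2e^{-b\vp}\,dm'\le\frac{5\eps_1}{\pi}\int|h-\tilde h|^2|z_1|^{2\eta-2}e^{-a\vp}\,dm'\\
&\le10\big(\|h\|^2_{a,(\eta,\eps')}+\|\tilde h\|^2_{a,\eps}\big).
\end{align*}
This proves \eqref{eq:one}.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $h_i\in\cJ(\vp|_{D_i})$, $1\le i\le k$, be germs at $0$ which agree on the intersections $D_i\cap D_j$. Then there is a germ $h\in\cJ(\vp)$ with $h|_{D_i}=h_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose $a>1$ which works for all $h_i$, and let $1<c<b<a$. Fix $0<\eta\le\eta_0(b,c,k)$ so small that $2\gamma:=\frac{a-b}{ka}-\frac{2\eta b}{a}$ is positive. By \ref{Q2}, after shrinking and rescaling, each $h_i$ has an extension $\tilde h_i$, holomorphic near $\overline V$, with $\|\tilde h_i\|_{a,\underline\eta}<\infty$.

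On $V\setminus D$, set
\[
\chi_i:=\frac{|z_i|^{-2}}{\sum_{j\le k}|z_j|^{-2}},\qquad\Lambda:=\log\sum_{j\le k}|t/z_j|^2,\qquad\xi_{ij}:=\frac{dz_j}{z_j}-\frac{dz_i}{z_i}.
\]
Direct computation gives
\[
\beta:=\db\sum_i\chi_i\tilde h_i=\sum_{i<j}\chi_i\chi_j(\tilde h_i-\tilde h_j)\bar\xi_{ij},\qquad\ddb\Lambda=\sum_{i<j}\chi_i\chi_j\,\sqrt{-1}\,\xi_{ij}\wedge\bar\xi_{ij}.
\]
By the Cauchy--Schwarz inequality, $i\bar\beta\wedge\beta\le Q\,\ddb\Lambda$, where $Q:=\sum_{i<j}\chi_i\chi_j|\tilde h_i-\tilde h_j|^2$.

Since $|\tilde h_i-\tilde h_j|^2\lesssim|z_i|^2+|z_j|^2$ and $\chi_i|z_i|^2\le\min_{l\le k}|z_l|^2$, one has $Q\lesssim|t|^{2/k}$. So $Q|t|^{-2-1/k}$ is integrable, and so is $Qe^{-a\vp}|t|^{2\eta-2}$. H\"older's inequality gives
\[
\int Qe^{-b\vp}|t|^{-2-2\gamma}\,d\lambda<\infty.
\]
As $|t|^2\le e^\Lambda\le k$, one can apply \ref{Q3} on $V\setminus D$ with $\gamma\Lambda$ in place of $\Lambda$ and $\Psi=b\vp+\log|t|^2+\gamma\Lambda$. It gives $w$ with $\db w=\beta$ and $\int|w|^2|t|^{-2}e^{-b\vp}d\lambda<\infty$.

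The function $h:=\sum\chi_i\tilde h_i-w$ is holomorphic and $L^2$ on $V\setminus D$, so it extends to $V$. It satisfies $\|h\|_{b,\underline\eta}<\infty$. Near a general point of $D_i$, the sum $\sum\chi_j\tilde h_j$ is smooth and restricts to $h_i$. Hence $w$ is smooth there, and its estimate forces it to vanish on $D_i$. Thus $h|_{D_i}=h_i$, and Lemma \ref{lem:unif} gives $\sup_\eps\|h\|_{c,\eps}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Let $h\in\cJ^Y_\sigma(\vp)$ and $Z\in\Sigma_\sigma$. Then $h|_Z$ vanishes on $D_Z$, so Lemma \ref{lem:basic} shows that the residue has coefficient in $\cI(\vp|_Z)$. The kernel of $\Res$ is the stated one by definition.

For surjectivity, let $Z=\{z_1=\dots=z_\sigma=0\}$ and $0\neq g\in\cI(\vp|_Z)$. Put $D':=\{z_1\cdots z_\sigma=0\}$, and for $I\subset\{1,\dots,\sigma\}$ put $Z_I:=\bigcap_{i\in I}D_i$. Start from $g_{\{1,\dots,\sigma\}}:=g$, using \ref{Q1}. Applying Lemma \ref{lem:glue} on $Z_I$, by descending induction on $|I|$, gives germs $g_I\in\cJ_{D'_{Z_I}}(\vp|_{Z_I})$ with $g_I|_{Z_J}=g_J$ for $J\supset I$.

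Then $h:=z_{\sigma+1}\cdots z_k\,g_\emptyset$ lies in $\cJ_D(\vp)$ and vanishes on every stratum not containing $Z$. Its residue is $\pm g$ on $Z$ and zero on the other strata of codimension $\sigma$. This proves exactness. Coherence follows by induction from $\cJ^Y_{-1}=0$.

Under $(*)$, one has locally $\vp=\sum_{l>k}b_l\log|z_l|^2+O(1)$. Then $\cI(\vp)$ is generated by $\prod z_l^{\lfloor b_l\rfloor}$, which lies in $\cJ(\vp)$ by Fubini's theorem. As $\cJ(\vp)\subset\cI(\vp)$ always holds, the two are equal. Consequently $\cJ^X_\sigma(\vp)$ is the product of $\cI(\vp)$ and the ideal of the lc centres of codimension $\sigma+1$, as in \cite[\S1.3]{CC}.
\end{proof}

\subsection{Parallel forms and the hard Lefschetz theorem}

In Sections 2.4 and 2.5, $(Z,\omega)$ is a K\"ahler manifold of dimension $m=p+q$, the map $\pi\colon Z\to S$ is proper, and $\vp$ is a quasi-psh potential on a line bundle $L$.

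\begin{definition}
Let $U\subset S$ be open. A section $f$ of $\Omega^p_Z\otimes L\otimes\cI(\vp)$ on $\pi^{-1}(U)$ is \emph{$\vp$-parallel} if
\[
\partial f=\partial\vp\wedge f\ \text{ a.e.}\qquad\text{and}\qquad d(g\circ\pi)\wedge f=0\ \text{ for all local holomorphic }g\text{ on }U.
\]
These forms constitute an $\cO_S$-module $\cP^p_Z(\vp)$.
\end{definition}

The letter $\rho$ always denotes the pull-back of a non-negative smooth function with compact support in $U$. Then $\partial\rho\wedge f=0$ for parallel $f$. Put
\[
\langle f',f\rangle_\rho:=i^{p^2}\int_Z\rho\,f'\wedge\bar f\,e^{-\vp}\wedge\frac{\omega^q}{q!},\qquad\|f\|^2_\rho:=\langle f,f\rangle_\rho.
\]

\begin{lemma}\label{lem:closed}
If $f$ is $\vp$-parallel and $h$ is a local section of $\cI(\vp)$, then the current $h\bar fe^{-\vp}$ is $\db$-closed.
\end{lemma}

\begin{proof}
Assume $q\ge1$ and work locally, with $\vp\le0$. Put $\vp^N:=\max(\vp,-N)$. For $0<c\le1$,
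\begin{equation}\label{eq:trunc}
\partial(e^{-c\vp^N}f)=(1-c\,\mathbf 1_{\{\vp>-N\}})\,e^{-c\vp^N}\partial f.
\end{equation}
Let $c<1$ and let $\chi$ be a cut-off function. Wedge \eqref{eq:trunc} with $\chi^2\,\overline{\partial f}\wedge\omega^{q-1}$ and integrate by parts. This gives
\[
(1-c)\int\chi^2|\partial f|^2e^{-c\vp^N}\lesssim\int\chi|d\chi|\,|f|\,|\partial f|\,e^{-c\vp^N}.
\]
Apply the Cauchy--Schwarz inequality and let $N\to\infty$ to get $|\partial f|^2e^{-c\vp}\in L^1_\loc$. For $c$ close to $1$, \ref{Q1} gives $|h|^2e^{-(2-c)\vp}\in L^1_\loc$. Hence $|h|\,|\partial f|\,e^{-\vp}\in L^1_\loc$.

Now \eqref{eq:trunc} with $c=1$ shows that $\db(h\bar fe^{-\vp^N})=\mathbf 1_{\{\vp\le-N\}}e^Nh\,\overline{\partial f}$, which tends to $0$ in $L^1_\loc$. Since $h\bar fe^{-\vp^N}\to h\bar fe^{-\vp}$ in $L^1_\loc$, the claim follows.
\end{proof}

Let $\xi\in H^q(\pi^{-1}(U),K_Z\otimes L\otimes\cI(\vp))$ be represented by a section $u$ of $\cA^{0,q}\otimes K_Z\otimes L\otimes\cI(\vp)$. By the lemma,
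\[
\langle\xi,f\rangle_\rho:=i^{p^2}\int_Z\rho\,u\wedge\bar fe^{-\vp}
\]
does not depend on $u$. For $\xi=[f'\wedge\omega^q/q!]$, it equals $\langle f',f\rangle_\rho$.

The first part of the next theorem is due to Takegoshi \cite{Tak} for smooth $\vp$, and to Demailly--Peternell--Schneider \cite{DPS01} and Wu \cite{Wu} for compact $Z$; see also \cite{MZ}. The construction below follows \cite{DPS01}.

\begin{thm}\label{thm:HL}
Let $\vp$ be psh.
\begin{enumerate}
\item The map $f\mapsto[f\wedge\omega^q/q!]$ is an isomorphism $\cP_Z^p(\vp)\to R^q\pi_*(K_Z\otimes L\otimes\cI(\vp))$.
\item Let $\psi$ be locally bounded above and such that $\vp+\psi$ is a psh potential. Then $\partial\psi\wedge f=0$ a.e.\ for every $\vp$-parallel $f$.
\end{enumerate}
\end{thm}

\begin{proof}
Both claims are trivial for $q=0$, so let $q\ge1$. If the class of a parallel form $f$ vanishes, then $\|f\|_\rho=0$ for all $\rho$. So the map is injective. It remains to represent each germ $\xi$ by a parallel form $f$ with $\partial\psi\wedge f=0$; for (1) alone, take $\psi=0$.

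Shrink $S$ and embed it in a ball, so that the setting of \ref{Q4} is in force and $\xi$ is defined on $Z$. Put
\[
\tilde\vp:=\log(e^\vp+e^{\vp+\psi})+|\pi|^2.
\]
This potential is psh, and $\tilde\vp-\vp$ is locally bounded. Represent $\xi$ by a section $u$ of $\cA^{0,q}\otimes K_Z\otimes L\otimes\cI(\vp)$, and let $C_1$ be its $L^2$ norm on $\Omega$ for $(\tilde\vp,\omega)$. Take approximations $\vp_j$ of $\tilde\vp$ and complete forms $\omega_j$ on $\Omega\setminus A_j$ from \ref{Q4}. Set $\omega_{j,\delta}:=\omega+\delta\omega_j$ for $0<\delta\le1$.

\emph{Harmonic representatives.} Let $u_{j,\delta}=f_{j,\delta}\wedge\omega_{j,\delta}^q/q!$ be the harmonic part of $u$ for $(\vp_j,\omega_{j,\delta})$, where $f_{j,\delta}$ is a $(p,0)$-form. It has class $\xi$ by \ref{Q5}. Norms of $(m,q)$-forms decrease when the K\"ahler form increases. Harmonicity and the Bochner--Kodaira formula therefore give
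\[
\partial f_{j,\delta}=\partial\vp_j\wedge f_{j,\delta},\qquad\|f_{j,\delta}\|=\|u_{j,\delta}\|\le C_1,\qquad\|\db f_{j,\delta}\|^2\le q\eps_jC_1^2,
\]
with norms taken for $(\vp_j,\omega_{j,\delta})$.

\emph{The limit $\delta\to0$.} A subsequence of $u_{j,\delta}$ converges weakly in $L^2(\vp_j,\omega_{j,1})$ to a form $f_j\wedge\omega^q/q!$, which has class $\xi$ by \ref{Q5}. On compact subsets of $\Omega\setminus A_j$, one has $\omega_{j,\delta}\to\omega$ uniformly and $f_{j,\delta}\to f_j$ weakly. So $f_j$ satisfies the same equation and bounds, now for $(\vp_j,\omega)$. The $\db$-equations extend across $A_j$ by \cite[Lemme~6.9]{Dem82}.

\emph{The limit $j\to\infty$.} The sequence $f_j$ is bounded in $L^2_\loc(\Omega)$, and $\db f_j\to0$ in $L^2_\loc$. By interior elliptic estimates and Rellich's lemma, a subsequence converges in $W^{1,2}_\loc$ to a holomorphic form $f$. Also $\partial\vp_j\to\partial\tilde\vp$ in $L^1_\loc$, as for any convergent sequence of uniformly quasi-psh functions.

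Passing to a subsequence which converges almost everywhere gives $\partial f=\partial\tilde\vp\wedge f$. By Fatou's lemma, $f$ has coefficients in $\cI(\tilde\vp)=\cI(\vp)$. The forms $f_j\wedge\omega^q/q!$ are bounded in $L^2(\vp_1,\omega)$, so $f\wedge\omega^q/q!$ has class $\xi$ by \ref{Q5}.

\emph{The remaining equations.} Applying $\db$ to $\partial f=\partial\tilde\vp\wedge f$ gives $\ddb\tilde\vp\wedge f=0$ as currents. On the other hand,
\[
\ddb\tilde\vp\ \ge\ \frac{e^\psi}{(1+e^\psi)^2}\,i\partial\psi\wedge\db\psi+\sum_li\,d\pi_l\wedge d\bar\pi_l.
\]
For smooth $\vp$ and $\vp+\psi$ this is a direct computation. In general it follows by local convolution of these two potentials and Fatou's lemma. Wedging with $i^{p^2}f\wedge\bar f\wedge\omega^{q-1}$ yields $\partial\psi\wedge f=0$ and $d\pi_l\wedge f=0$. Hence $\partial\tilde\vp\wedge f=\partial\vp\wedge f$, and $f$ is $\vp$-parallel.
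\end{proof}

\subsection{Restriction and the residue formula}

Let $g$ be subharmonic near the closed unit disc, with $g(0)>-\infty$. The sub-mean value inequality and upper semi-continuity give
\begin{equation}\label{eq:mean}
\int|g-g(0)|\,d\nu_\eps\le2\int(g-g(0))^+\,d\nu_\eps\longrightarrow0\qquad(\eps\to0).
\end{equation}
The middle term is at most $2(\sup g-g(0))$. The convergence persists when a smooth function is added to $g$.

\begin{prop}\label{prop:restr}
Let $f$ be $\vp$-parallel, and let $Z'\subset Z$ be a connected closed smooth hypersurface.
\begin{enumerate}
\item On each relatively compact coordinate polydisc $V$ with $Z'\cap V=\{z_1=0\}$,
\begin{equation}\label{eq:mass}
\sup_{0<\eps\le1}\int_V\rho\,|dz_1\wedge f|^2e^{-\vp}\,d\nu_\eps(z_1)\,d\lambda(z')\le C_{\rho,V}\|f\|_\rho^2.
\end{equation}
\item The pull-back $f|_{Z'}$ is $\vp|_{Z'}$-parallel, and $\|f|_{Z'}\|_\rho\le C_\rho\|f\|_\rho$. It vanishes if $\vp|_{Z'}\equiv-\infty$.
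\end{enumerate}
The constants are independent of $f$.
\end{prop}

\begin{proof}
Assume $q\ge1$, as there is nothing to prove otherwise. By Lemma \ref{lem:closed}, the positive current
\[
T:=i^{p^2}\rho\,f\wedge\bar f\,e^{-\vp}\wedge\omega^{q-1}
\]
is closed. It has compact support and mass $\lesssim\|f\|^2_\rho$. Let $\tau$ be the logarithm of the squared norm of a canonical section of $Z'$ in a smooth metric. On the support of $\rho$, one may assume $\tau<0$, and one has $\ddb\tau\ge-C\omega$ outside $Z'$.

Let $\kappa$ be a smooth convex function, constant near $-\infty$, with $0\le\kappa'\le1$. Then $\kappa(\tau)$ is smooth, so $\int T\wedge\ddb\kappa(\tau)=0$. Therefore
\[
\int\kappa''(\tau)\,T\wedge i\partial\tau\wedge\db\tau\le C\int T\wedge\omega.
\]
Letting $\kappa''(x)$ increase to $\eps e^{\eps x}\mathbf 1_{\{x<0\}}$ gives
\[
\eps\int\rho\,e^{\eps\tau}|\partial\tau\wedge f|^2e^{-\vp}\lesssim\|f\|^2_\rho.
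\]
On $V$, the function $\tau-\log|z_1|^2$ is smooth, and \eqref{eq:mass} follows. Letting $\eps\to0$ and using lower semi-continuity gives $\|f|_{Z'}\|_\rho\le C_\rho\|f\|_\rho$. In particular, $f|_{Z'}=0$ if $\vp|_{Z'}\equiv-\infty$.

Suppose $\vp|_{Z'}\not\equiv-\infty$. By \eqref{eq:mean} and dominated convergence,
\[
\int\big(\|\vp(c,\cdot)-\vp(0,\cdot)\|_{L^1}+|c|\big)\,d\nu_\eps(c)\longrightarrow0.
\]
The equation $\partial f=\partial\vp\wedge f$ holds on almost every slice $\{z_1=c\}$. So one can choose such slices with $c\to0$ and $\vp(c,\cdot)\to\vp(0,\cdot)$ in $L^1$. The equation then passes to $Z'$ in the sense of distributions. The condition $d(g\circ\pi)\wedge f=0$ clearly restricts.
\end{proof}

The next result replaces the residue computations of \cite[\S2.6]{CC} and \cite{CCM1}.

\begin{prop}\label{prop:res}
Let $D_Z$ be an snc divisor on $Z$, let $f$ be $\vp$-parallel, and put $\cG:=K_Z\otimes D_Z\otimes L\otimes\cJ_{D_Z}(\vp)$. For every section $u$ of $\cA^{0,q}\otimes\cG$, the form $u\wedge\bar fe^{-\vp}$ is locally integrable. For every section $v$ of $\cA^{0,q-1}\otimes\cG$,
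\[
\int_Z\rho\,\db v\wedge\bar fe^{-\vp}=c_{m,q}\sum_{Z'}\int_{Z'}\rho\,\Res_{Z'}v\wedge\bar fe^{-\vp}.
\]
Here $Z'$ runs over the components of $D_Z$, the form $\db v$ is computed on $Z\setminus D_Z$, and $c_{m,q}=\pm2\pi\sqrt{-1}$ depends only on $m$ and $q$.
\end{prop}

\begin{proof}
Since $\db\rho\wedge\bar f=0$, one can absorb $\rho$ into $v$. By a partition of unity, assume that $v=\frac ht\beta$, where $\beta$ is a smooth $(m,q-1)$-form with compact support in a polydisc $V$. In the notation of Section \ref{sec:J}, assume also that $\vp\le0$ and $\sup_\eps\|h\|_{1+4\delta,\eps}<\infty$ for some $0<\delta<\frac12$.

Let $t'$ be a product of some of $z_1,\dots,z_k$, and let $\Phi\ge0$. The Cauchy--Schwarz inequality and the bound $e^{-(1-2\delta)\vp}|t'|^{-2\delta}\le e^{-\vp}+|t'|^{-1}$ give, for any measure,
\begin{equation}\label{eq:CS}
\Big(\int\frac{|h|\,\Phi}{|t'|}\,e^{-(1+\delta)\vp}\Big)^2\le\int|h|^2e^{-(1+4\delta)\vp}|t'|^{2\delta-2}\cdot\int\Phi^2\big(e^{-\vp}+|t'|^{-1}\big).
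\end{equation}
Taking $t'=t$, $\Phi=|f|$ and the Lebesgue measure proves the integrability claim. From now on let $t':=t/z_1$. Taking $\Phi=|dz_1\wedge f|$ and using \eqref{eq:mass} gives
\begin{equation}\label{eq:UI}
\sup_{0<\eps\le1}\int_V\frac{|h|\,|dz_1\wedge f|}{|t'|}\,e^{-(1+\delta)\vp}\,d\nu_\eps(z_1)\,d\lambda(z')<\infty.
\end{equation}
By lower semi-continuity, the corresponding integral over $\{z_1=0\}$ is finite as well.

Let $\theta$ be smooth and non-decreasing on $[0,1]$, vanishing near $0$, with $\theta(1)=1$. The function $\theta_\eps:=\prod_{j\le k}\theta(|z_j|^{2\eps})$ vanishes near $D_Z$ and tends to $1$ elsewhere. Lemma \ref{lem:closed} gives $\int\db(\theta_\eps v)\wedge\bar fe^{-\vp}=0$. Hence
\[
\int\db v\wedge\bar fe^{-\vp}=-\lim_{\eps\to0}\int\db\theta_\eps\wedge v\wedge\bar fe^{-\vp}.
\]
The last integral is a sum of $k$ terms of the same shape. The first one is
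\[
I_\eps=\int_V\theta'(|z_1|^{2\eps})\prod_{j=2}^k\theta(|z_j|^{2\eps})\,\frac{hB}{t'}\,e^{-\vp}\,d\nu_\eps(z_1)\,d\lambda(z'),
\]
where $B\,d\lambda:=\pi\,d\bar z_1\wedge\beta\wedge\bar f$. The function $B$ is smooth and $|B|\lesssim|dz_1\wedge f|$.

Replace $\vp$ by $\vp^N=\max(\vp,-N)$. Since $0\le e^{-\vp}-e^{-\vp^N}\le e^{-\delta N}e^{-(1+\delta)\vp}$, the estimate \eqref{eq:UI} shows that $I_\eps$ changes by $O(e^{-\delta N})$, uniformly in $\eps$. The same holds for the integral over $\{z_1=0\}$.

For fixed $N$, the function $\vp^N$ is bounded and quasi-psh, and $1/t'$ is integrable. Moreover, $\theta'(|z_1|^{2\eps})\nu_\eps$ is a probability measure bounded by a constant times $\nu_\eps$. So \eqref{eq:mean} and dominated convergence in $z'$ give the limit for $\vp^N$. Letting $N\to\infty$ yields
\[
\lim_{\eps\to0}I_\eps=\int_{z_1=0}\frac{hB}{t'}\,e^{-\vp}\,d\lambda=\pm2\pi\sqrt{-1}\int_{z_1=0}\Res v\wedge\bar fe^{-\vp}.\qedhere
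\]
\end{proof}

\subsection{Symmetric endomorphisms}

Let $\cP$ be a finite direct sum of sheaves $\cP^p_Z(\vp)$ over $S$, with psh potentials. It is coherent by Theorem \ref{thm:HL}. Equip it with the sums of the semi-inner products $\langle\cdot,\cdot\rangle_\rho$.

\begin{lemma}\label{lem:split}
Let $A$ be an $\cO_S$-linear endomorphism of $\cP$ which is symmetric and bounded for every $\langle\cdot,\cdot\rangle_\rho$. Then $\cP=\ker A\oplus\im A$, and $A$ is an automorphism of $\im A$.
\end{lemma}

\begin{proof}
Let $U\subset S$ be Stein and $e\in\cP(U)$. For each $\rho$, the map $A$ induces a bounded self-adjoint operator on the Hilbert space completion of $\cP(U)$. The ranges of this operator and of its square have the same closure. Letting $\rho$ exhaust $U$, one finds $e_j\in\cP(U)$ with $A^2e_j\to Ae$ in $L^2_\loc$, and hence locally uniformly.

The sheaf $\im A^2$ is a coherent subsheaf of $\bigoplus\pi_*(\Omega_Z^p\otimes L)$. Its sections therefore form a closed subspace, by Cartan's closure theorem. Thus $\im A=\im A^2$, and so $\cP=\ker A+\im A$. The sum is direct, because $A^2e=0$ implies $\|Ae\|_\rho^2=\langle e,A^2e\rangle_\rho=0$.
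\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:W}}\label{sec:proof}

\subsection{Outline of the proof}\label{sec:outline}

The steps below prove Theorem \ref{thm:main}, given two lemmas which are verified in Section \ref{sec:smooth}. The changes needed for Theorem \ref{thm:W} are made in Section \ref{sec:W}.

The statement concerns germs, so $S$ is taken to be Stein and is shrunk whenever necessary. Put $p:=n-\sigma-q$ and
\[
\cG_\sigma:=\cF_\sigma/\cF_{\sigma-1}=\bigoplus_{Z\in\Sigma_\sigma}K_Z\otimes F\otimes\cI(\vp|_Z).
\]
Strata on which $\vp\equiv-\infty$ contribute nothing to this sum or to those below.

\medskip\noindent\textbf{Step I: the operators $\sG$ and $\sR$.}
Theorem \ref{thm:HL} gives identifications
\[
R^q\pi_*\cG_\sigma=\cP_\sigma:=\bigoplus_{Z\in\Sigma_\sigma}\cP^p_Z(\vp|_Z),\qquad R^{q-1}\pi_*\cG_{\sigma+1}=\cP_{\sigma+1}:=\bigoplus_{Z'\in\Sigma_{\sigma+1}}\cP^p_{Z'}(\vp|_{Z'}).
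\]
Let $\delta\colon R^{q-1}\pi_*\cG_{\sigma+1}\to R^q\pi_*\cF_\sigma$ be the connecting morphism, and set $\sG:=\Res\circ\,\delta\colon\cP_{\sigma+1}\to\cP_\sigma$.

For $f=(f_Z)\in\cP_\sigma$ and a section $u$ of $\cA^{0,q}\otimes\cF$, define
\[
\ell_f(u):=i^{p^2}\sum_{Z\in\Sigma_\sigma}\int_Z\rho\,\Res_Zu\wedge\bar f_Ze^{-\vp}.
\]
Define $\ell$ in the same way for sections of $\cP_{\sigma+1}$. By Lemma \ref{lem:formula}, there is a bounded $\cO_S$-linear map $\sR\colon\cP_\sigma\to\cP_{\sigma+1}$, given by signed restrictions, such that
\begin{equation}\label{eq:key}
\ell_f(\db v)=\ell_{\sR f}(v),\qquad\langle\sG b,f\rangle_\rho=\langle b,\sR f\rangle_\rho.
\end{equation}

\medskip\noindent\textbf{Step II: decomposition of the residue.}
Let $\alpha\in H^q(X,\cF_\sigma)$ satisfy $\mu_\sigma\alpha=0$, and put $\xi:=\Res\alpha\in\cP_\sigma(S)$. By \eqref{eq:key}, the operator $\sG\sR$ is symmetric and bounded, and its kernel is $\ker\sR$. Lemma \ref{lem:split} gives
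\[
\xi=f+\sG b\qquad\text{with }\sR f=0.
\]

\medskip\noindent\textbf{Step III: a formula for the norm of $sf$.}
By Lemma \ref{lem:s}, each $sf_Z$ is $\vp'|_Z$-parallel. So \eqref{eq:key} applies to $sf$ and $\vp'$. Objects formed with $\vp'$ carry a prime.

Represent $\alpha$ by a section $u$ of $\cA^{0,q}\otimes\cF_\sigma$. Write $su=\db v$ with $v$ a section of $\cA^{0,q-1}\otimes\cF'$. Multiplication by $s$ commutes with $\sG$ and $\sR$, so
\[
\langle s\xi,sf\rangle'_\rho=\ell'_{sf}(\db v)=\ell'_{s\sR f}(v),\qquad\langle s\sG b,sf\rangle'_\rho=\langle sb,s\sR f\rangle'_\rho.
\]
Subtracting gives, for \emph{any} decomposition $\xi=f+\sG b$,
\begin{equation}\label{eq:norm}
\langle sf,sf\rangle'_\rho=\ell'_{s\sR f}(v)-\langle sb,s\sR f\rangle'_\rho.
\end{equation}

\medskip\noindent\textbf{Step IV: vanishing of $f$.}
Since $\sR f=0$, the right-hand side of \eqref{eq:norm} vanishes for all $\rho$. Hence $sf_Z=0$ for every $Z\in\Sigma_\sigma$. As $s|_Z\not\equiv0$, it follows that $f=0$. So $\Res(\alpha-\delta b)=0$, and $\alpha-\delta b$ is the image of some $\alpha_1\in H^q(X,\cF_{\sigma-1})$.

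\medskip\noindent\textbf{Step V: induction.}
The class $\delta b$ maps to zero in $H^q(X,\cF_{\sigma+1})$. Thus $\mu_\sigma\delta b=0$, and so $\mu_{\sigma-1}\alpha_1=0$. By induction on $\sigma$, starting from $\cF_{-1}=0$, the germ $\alpha_1$ maps to zero in $R^q\pi_*\cF_\sigma$. Hence $\alpha=\delta b$, which gives
\[
\ker\mu_\sigma\subset\ker(R^q\pi_*\cF_\sigma\to R^q\pi_*\cF_{\sigma+1}).
\]
The right-hand side lies in $\ker\iota_\sigma$, which lies in $\ker\mu_\sigma$. So the three kernels coincide.

\subsection{Proof for log-smooth pairs}\label{sec:smooth}

\begin{lemma}[Justification for Step I]\label{lem:formula}
For any quasi-psh potential $\vp$, there is an $\cO_S$-linear map $\sR$ satisfying \eqref{eq:key}, which is bounded for each $\rho$. It is given by a formula independent of $\vp$. If $\vp$ is psh, then $\sG$ is also bounded.
\end{lemma}

\begin{proof}
Let $Z\in\Sigma_\sigma$ and let $Z'$ be a component of $D_Z$. Then $Z'\in\Sigma_{\sigma+1}$. The residue from $X$ to $Z$ followed by the residue from $Z$ to $Z'$ equals $e(Z,Z')\Res_{Z'}$ for a sign $e(Z,Z')$. Set
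\[
(\sR f)_{Z'}:=\overline{c_{n-\sigma,q}}\sum_{Z'\subset Z\in\Sigma_\sigma}e(Z,Z')\,f_Z|_{Z'}.
\]
By Proposition \ref{prop:restr}, this is parallel and $\|\sR f\|_\rho\le C_\rho\|f\|_\rho$. By Lemma \ref{lem:basic}, $\Res_Zv$ has coefficients in $\cJ_{D_Z}(\vp|_Z)$. Summing Proposition \ref{prop:res} over $Z$ gives the first identity in \eqref{eq:key}.

For a class $b\in H^{q-1}(X,\cG_{\sigma+1})$, lift a representative to a section $v$ of $\cA^{0,q-1}\otimes\cF_{\sigma+1}$. Then $\db v$ is a section of $\cA^{0,q}\otimes\cF_\sigma$ which represents $\delta b$. Hence
\[
\langle\sG b,f\rangle_\rho=\ell_f(\db v)=\ell_{\sR f}(v)=\langle b,\sR f\rangle_\rho.
\]
Finally, if $\vp$ is psh, then $\|\sG b\|_\rho^2=\langle b,\sR\sG b\rangle_\rho\le C_\rho\|b\|_\rho\|\sG b\|_\rho$.
\end{proof}

\begin{lemma}[Justification for Step III]\label{lem:s}
Under \textup{(H)}, one has $s\,\cJ(\vp)\subset\cJ(\vp')$. If $f$ is $\vp|_Z$-parallel on a stratum $Z$, then $sf$ is $\vp'|_Z$-parallel.
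\end{lemma}

\begin{proof}
By (H), $C\vp=\vp'+\vartheta$ for a psh potential $\vartheta$, and locally $\log|s|^2+\vp\le\vp'+O(1)$. These are relations between quasi-psh functions, so they hold at every point and can be restricted to strata. Since $\vartheta$ is locally bounded above,
\[
|s|^2e^{-a\vp'}\lesssim e^{-\vp-(a-1)\vp'}\lesssim e^{-(1+C(a-1))\vp}.
\]
Taking $a$ close to $1$ proves the first claim.

For the second, one may assume that $\vp|_Z\not\equiv-\infty$ and $s|_Z\not\equiv0$. Then neither $\vp'$ nor $\vartheta$ is identically $-\infty$ on $Z$. On $Z$, the function $\psi:=\log|s|^2+\vp-\vp'$ is locally bounded above, so $sf$ has coefficients in $\cI(\vp'|_Z)$. Moreover,
\[
\vp+\frac{\psi}{C-1}=\frac{\vartheta+\log|s|^2}{C-1}
\]
is psh. Theorem \ref{thm:HL}(2) gives $\partial\psi\wedge f=0$. Therefore
\[
\partial(sf)=\partial(\log|s|^2+\vp)\wedge sf=\partial\vp'\wedge sf.\qedhere
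\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof for singular pairs}\label{sec:W}

For $q=0$, Theorem \ref{thm:W} is contained in Theorem \ref{thm:main}. Let $q\ge1$, and put
\[
\cE^j_\sigma:=R^jr_*\cG_\sigma,\qquad\cK_\sigma:=r_*\cF_\sigma/r_*\cF_{\sigma-1}\subset\cE^0_\sigma.
\]
Step I applied to $r$ in place of $\pi$ gives morphisms $\sG_W\colon\cE^0_{\sigma+1}\to\cE^1_\sigma$ and $\sR_W\colon\cE^1_\sigma\to\cE^0_{\sigma+1}$.

\begin{lemma}\label{lem:Leray}
\leavevmode
\begin{enumerate}
\item The natural map $H^q(W,\cK_\sigma)\to H^q(X,\cG_\sigma)$ is injective.
\item Let $b\in H^{q-1}(W,\cE^0_{\sigma+1})$. If $\sG b\in H^q(X,\cG_\sigma)$ comes from $H^q(W,\cE^0_\sigma)$, then $b$ comes from $H^{q-1}(W,\cK_{\sigma+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $\cK_{\sigma+1}=\ker\sG_W$. Indeed, $\cK_{\sigma+1}$ is the kernel of $\delta\colon\cE^0_{\sigma+1}\to R^1r_*\cF_\sigma$. If $\sG_We=0$, then $\delta e$ is the image of a germ of $R^1r_*\cF_{\sigma-1}$ which maps to zero in $R^1r_*\cF$. Apply Theorem \ref{thm:main} to $r$, with $M$ trivial, $s=1$ and $\vp'=\vp$. It shows that this germ already maps to zero in $R^1r_*\cF_\sigma$. So $\delta e=0$.

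Lemma \ref{lem:split} for $\sR_W\sG_W$ now gives $\cE^0_{\sigma+1}=\cK_{\sigma+1}\oplus\mathcal C$, with $\sR_W\sG_W$ an automorphism of $\mathcal C$. This holds for every $\sigma$; note also that $\cK_0=\cE^0_0$.

Next, apply Theorem \ref{thm:HL} to $r|_Z$. The maps $f\mapsto f\wedge\omega^j/j!$ form a quasi-isomorphism from the sum of the shifted sheaves of parallel forms to the direct image of the Dolbeault complex. Thus, as in \cite{Kol,Tak}, one has $Rr_*\cG_\sigma\cong\bigoplus_j\cE^j_\sigma[-j]$. It follows that
\[
H^q(X,\cG_\sigma)=\bigoplus_jH^{q-j}(W,\cE^j_\sigma),
\]
with the summand $j=0$ embedded by the natural map. Since $\cK_\sigma$ is a direct summand of $\cE_\sigma^0$, this proves (1).

The map $\sG$ is induced by the morphism $\cG_{\sigma+1}\to\cG_\sigma[1]$ defined by the extension $\cF_{\sigma+1}/\cF_{\sigma-1}$. The composite
\[
\cE^0_{\sigma+1}\to Rr_*\cG_{\sigma+1}\to Rr_*\cG_\sigma[1]\to\cE^1_\sigma
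\]
is a morphism between sheaves, so it is determined by its effect on $\mathcal H^0$ and equals $\sG_W$. The component of $\sG b$ in $H^{q-1}(W,\cE^1_\sigma)$ is therefore $\sG_Wb$. In (2) this component vanishes. Hence $\sR_W\sG_Wb=0$, and the $\mathcal C$-component of $b$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Let $\alpha\in H^q(W,r_*\cF_\sigma)$ satisfy $s\alpha=0$ in $H^q(W,r_*\cF')$. Let $\xi\in H^q(X,\cG_\sigma)=\cP_\sigma(S)$ be its residue.

Let $\omega_W$ be a K\"ahler form on $W$; its pull-back to $X$ is denoted in the same way. Choose a locally finite Stein cover $\{U_i\}$ of $W$ on which $\omega_W$ has potentials $\phi_i$. Let $\{\chi_i\}$ be a subordinate smooth partition of unity, pulled back to $X$.

\medskip\noindent\emph{Adjustment of Step II.}
Define $\sN\colon\cP_{\sigma+1}\to\cP_{\sigma+1}$ by $\sN e:=[e\wedge\omega_W^{q-1}]$. Then
\[
\langle\sN e,e'\rangle_\rho=i^{p^2}\sum_{Z'}\int_{Z'}\rho\,e_{Z'}\wedge\overline{e'_{Z'}}\,e^{-\vp}\wedge\omega_W^{q-1}.
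\]
So $\sN$ is $\cO_S$-linear, symmetric, non-negative and bounded.

Up to a constant, the class of $\omega_W$ in $H^1(X,\Omega_X^1)$ is represented by the cocycle $\partial\big((\phi_i-\phi_j)\circ r\big)$. Hence $\sN e$ is represented by a \v Cech cocycle for the cover $\{r^{-1}U_i\}$. That is, $\sN e$ lies in $H^{q-1}(W,\cE^0_{\sigma+1})$.

Apply Lemma \ref{lem:split} to $\sG\sN\sR$. It gives
\[
\xi=f+\sG b,\qquad b=\sN\sR e,\qquad\langle\sN\sR f,\sR f\rangle_\rho=0\ \text{ for all }\rho.
\]
In a local embedding of $W$ with coordinates $w_l$, one has $\omega_W\gtrsim\sum i\,dw_l\wedge d\bar w_l$. The last equation therefore implies
\begin{equation}\label{eq:basic}
r^*(d\bar w_{l_1}\wedge\dots\wedge d\bar w_{l_{q-1}})\wedge\overline{(\sR f)_{Z'}}=0\qquad\text{on every }Z'\in\Sigma_{\sigma+1},
\end{equation}
for all indices $l_1,\dots,l_{q-1}$. For $q=1$ this reads $\sR f=0$.

\medskip\noindent\emph{Adjustment of Steps III and IV.}
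The assignment
\[
\gamma\longmapsto\sum\chi_{i_0}\,\db\chi_{i_1}\wedge\dots\wedge\db\chi_{i_j}\otimes\gamma_{i_0\dots i_j}
\]
is a morphism from the \v Cech complex of $r_*\cF'$ to the Dolbeault complex of $\cF'$. Up to sign, it induces the natural map on cohomology. The same holds for $\cF_\sigma$.

A cocycle representing $\alpha$ thus gives a form $u$. Since $s$ times this cocycle is a coboundary, one has $su=\db v$, where every term of $v$ contains $q-1$ factors $\db\chi_i$. By \eqref{eq:basic}, $\ell'_{s\sR f}(v)=0$. The class $sb$ is represented by $s\,\sR e\wedge\omega_W^{q-1}$, so \eqref{eq:basic} also gives $\langle sb,s\sR f\rangle'_\rho=0$. Now \eqref{eq:norm} shows that $sf=0$. Hence $f=0$ and $\xi=\sG b$.

\medskip\noindent\emph{Adjustment of Step V.}
The class $\xi$ comes from $H^q(W,\cE^0_\sigma)$. By Lemma \ref{lem:Leray}(2), $b$ lies in $H^{q-1}(W,\cK_{\sigma+1})$. Let $\delta b\in H^q(W,r_*\cF_\sigma)$ be its image under the connecting morphism of
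\[
0\to r_*\cF_\sigma\to r_*\cF_{\sigma+1}\to\cK_{\sigma+1}\to0.
\]
By naturality, the residue of $\delta b$ in $H^q(X,\cG_\sigma)$ is $\sG b=\xi$. By Lemma \ref{lem:Leray}(1), $\alpha-\delta b$ maps to zero in $H^q(W,\cK_\sigma)$. So it comes from $H^q(W,r_*\cF_{\sigma-1})$. The induction of Step V then gives $\alpha=\delta b$ as germs, which proves the theorem.
\end{proof}

\end{document}
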